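\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\CP}{\mathbb C\mathbb P^1}
\newcommand{\DD}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\cont}{\mathcal H^{\sigma}_{\infty}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pr}{\operatorname{pr}}

\title{Singularities of holonomy germs of Riccati foliations\\ with arbitrary invariant fibers}
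\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the holonomy germs from a fiber to a section of an algebraic Riccati foliation with non-elementary holonomy. Alvarez and Hussenot proved that almost every developed geodesic ray leads such a germ to a singularity when the associated projective structure is parabolic. We remove this hypothesis: the invariant fibers are arbitrary, and may be irregular. Typical developed rays have finite length. The exceptional directions have Hausdorff dimension less than one if and only if all the singular points are regular, and we compute this dimension for unbranched parabolic structures with surjective developing map. We also show that the singular set of a germ is the whole limit set together with a countable set; for discrete holonomy this last result requires a Cannon--Thurston map.
\end{abstract}

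\section{Introduction}

\paragraph{The continuation problem.} Let $h$ be a holonomy germ of an algebraic foliation between two algebraic transversals. A path $\tau$, defined on $[0,1]$, \emph{leads $h$ to a singularity} if $h$ can be continued along $\tau_{|[0,t]}$ for all $t<1$ but not along $\tau$. The point $\tau(1)$ is then a \emph{singularity} of $h$. Loray \cite{Lo} conjectured that there are only countably many singularities, and Ilyashenko \cite{Il} asked whether continuation is possible along most real rays. Calsamiglia, Deroin, Frankel and Guillot \cite{CDFG} disproved the conjecture. Their examples include Riccati foliations for which a germ has a natural boundary (holonomy given by uniformization) or is singular at every point (dense holonomy).

\paragraph{Typical paths.} For Riccati foliations with non-elementary holonomy and surjective developing map, Hussenot showed that germs can be continued along almost every Brownian path. He first assumed that the local monodromies are parabolic \cite{H1}, and later removed this assumption \cite{H2}. Alvarez and Hussenot \cite{AH} found that developed geodesic rays behave in the opposite way: almost all of them lead to singularities.

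The theorem of \cite{AH} requires a \emph{parabolic} projective structure, that is, a developing map equal to $\frac1{2\pi i}\log q$ in suitable coordinates at each puncture. This excludes a generic Riccati equation, whose local monodromies are loxodromic. In that case the cocycle over the geodesic flow does not satisfy the integrability condition of Oseledets' theorem \cite{BGV}, on which \cite{AH} rests. To our knowledge the non-parabolic case has remained open for geodesic rays.

\paragraph{Riccati foliations and meromorphic projective structures.} A \emph{Riccati foliation} $\F$ is a singular holomorphic foliation of a $\CP$-bundle over a compact Riemann surface $\overline\Sigma$, transverse to all fibers except finitely many invariant ones. Let $\Sigma$ be the base of the transverse fibers, $\Gamma=\pi_1(\Sigma)$, and $\rho:\Gamma\to PSL_2(\C)$ the holonomy. We assume that $\rho$ is \emph{non-elementary}: it preserves no probability measure on $\CP$. It then has a limit set $\Lambda_\rho$, which is its unique minimal set, and $\Sigma=\Gamma\backslash\Hyp$ is hyperbolic of finite area. Closed surfaces are allowed. We write $\pr:\Hyp\to\Sigma$ for the covering map.

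Let $S$ be a non-invariant holomorphic section over $\overline\Sigma$. Sliding $S$ along the leaves onto a fiber gives a nonconstant holomorphic map $\DD:\Hyp\to\CP$ with $\DD\circ\gamma=\rho(\gamma)\circ\DD$. Any such pair $(\DD,\rho)$ is called a \emph{branched projective structure}. We call it \emph{meromorphic} if the Schwarzian derivative of $\DD$ in a local coordinate is meromorphic at each puncture. The structure defined by $S$ is meromorphic, since near a puncture $\DD$ is a quotient of two solutions of a second order linear equation with meromorphic coefficients. A puncture is \emph{regular} if the Schwarzian has a pole of order at most two there, and \emph{irregular} otherwise.

A holonomy germ $h$ from a transverse fiber to $S$ is the composition with $\pr$ of the local inverse of $\DD$ at a non-critical point $o\in\Hyp$. We say that $h$ is \emph{based at $o$}. Let $c_\xi$ be the geodesic ray from $o$ to $\xi\in\partial\Hyp$, and $\theta_o$ the visual probability measure. The paths $\DD\circ c_\xi$ are the \emph{developed geodesic rays}. The \emph{harmonic measures} of $\rho$ (see \cite{DD}) are $m_o=\beta_*\theta_o$, where $\beta:\partial\Hyp\to\CP$ is Furstenberg's boundary map, the almost everywhere unique measurable equivariant map.

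\paragraph{Main result.} The theorem of \cite{AH} holds with no condition on the invariant fibers.

\begin{maintheorem}\label{A}
Let $\F$ be a Riccati foliation with non-elementary holonomy and $S$ a non-invariant holomorphic section. Let $h$ be a holonomy germ from a transverse fiber to $S$, based at $o$. For almost every $\xi$, the developed ray $\DD\circ c_\xi$ has finite length and leads $h$ to a singularity. These singularities are distributed according to $m_o$, which has no atom and has support $\Lambda_\rho$.
\end{maintheorem}

The theorem also applies to germs with values in any irreducible non-invariant algebraic curve which is not a fiber. Indeed, such a curve becomes a section when $\F$ is pulled back to its normalization, and $\Gamma$ is replaced by a subgroup of finite index.

\paragraph{The dual result.} Theorem \ref{A} follows from a statement on projective structures.

\begin{maintheorem}\label{B}
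Let $(\DD,\rho)$ be a non-elementary meromorphic branched projective structure. There is $\kappa>0$, depending only on $\Sigma$ and $\rho$, such that for every $o\in\Hyp$ and almost every $\xi$,
$$\operatorname{length}\big(\DD\circ c_\xi|_{[t,\infty)}\big)=O(e^{-\kappa t})\qquad\text{and}\qquad\lim_{t\to\infty}\DD(c_\xi(t))=\beta(\xi).$$
\end{maintheorem}

Neither hypothesis can be dropped. If $\DD$ is the lift of a meromorphic function on a closed surface, no developed ray converges. If $\Sigma$ has a puncture, every $\rho$ is the holonomy of a structure for which almost every developed ray accumulates on the whole sphere (Proposition \ref{transc}).

\paragraph{Exceptional directions.} Fix $o$, and let $E$ be the set of $\xi$ for which $\DD\circ c_\xi$ has no limit. Fix $O\in\Hyp^3$, and let $\delta_\rho\le1$ be the exponent of convergence of the series
$$\sum_{\gamma\in\Gamma}e^{-\sigma\,[\,d(o,\gamma o)+d(O,\rho(\gamma)O)\,]}.$$

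\begin{maintheorem}\label{C}
Let $(\DD,\rho)$ be a non-elementary meromorphic branched projective structure.
\begin{enumerate}
\item If all the punctures are regular, then $\dim_HE<1$.
\item If some puncture is irregular, then $\dim_HE=1$.
\item If $\DD$ is onto, then $\dim_HE\ge\delta_\rho$. Equality holds if moreover the structure is unbranched and parabolic.
\end{enumerate}
The lower bounds already hold for the set $E^*$ of directions whose developed ray accumulates at every point of $\CP$.
\end{maintheorem}

For example, for an exotic parabolic structure with Fuchsian holonomy, $\dim_HE$ is the Bishop--Steger exponent \cite{BS} of the two hyperbolic metrics, and is at most $1/2$. We do not determine the exact dimension for the other regular structures.

\paragraph{The whole singular set.} The singularities found in \cite{AH} form a dense uncountable subset of $\Lambda_\rho$. Allowing arbitrary paths, we obtain all of $\Lambda_\rho$ and little else. This extends the two cases treated in \cite{CDFG}.

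\begin{maintheorem}\label{D}
Let $(\DD,\rho)$ be a non-elementary branched projective structure and $h$ a germ of $\pr\circ\DD^{-1}$, with values in $\Sigma$.
\begin{enumerate}
\item If $\rho(\Gamma)$ is non-discrete, or is discrete and has a Cannon--Thurston map, then every point of $\Lambda_\rho$ is a singularity of $h$.
\item If the structure is meromorphic, the singularities outside $\Lambda_\rho$ lie in finitely many orbits of $\rho(\Gamma)$.
\end{enumerate}
\end{maintheorem}

Cannon--Thurston maps (see \S\ref{limitset}) exist for geometrically finite groups \cite{Fl}, for groups without parabolics \cite{Mj}, and for groups whose boundary is incompressible away from the cusps \cite{DM}. Mj \cite{Mj} proves their existence for every finitely generated Kleinian group whose degenerate ends have bi-Lipschitz Minsky models. In the remaining case these models come from Bowditch's manuscript \cite{Bo}. Granting that result, the hypothesis of the first item always holds.

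\paragraph{Method.} We use no Lyapunov exponents. We bound the mean length of developed rays by the Cauchy--Schwarz inequality and a spectral gap for the action of $\rho(\Gamma)$ on $L^2(\CP)$. The gap (Proposition \ref{gap}) is of the type introduced by Brooks \cite{Br}. It is a case of a theorem of Coulon, Dougall, Schapira and Tapie \cite{CDST}, and we include a short direct proof. Lemma \ref{sobolev} is a variant of the Beurling--Carleson theorems on radial limits \cite{Ca}. Our lower bounds use Falconer's sets with large intersections \cite{Fa}, a form of the mass transference principle \cite{BV}, and a Cantor construction in the manner of Bishop and Jones \cite{BJ}. The paths in Theorem \ref{D} adapt an idea of \cite{CDFG}.

\paragraph{Organization of the paper.} Section \ref{prelim} describes cusp excursions and local models. Section \ref{limits} deduces Theorems \ref{A} and \ref{B} from an integral estimate, which is proved in Section \ref{integrability}. Sections \ref{exceptional} and \ref{singular} contain the proofs of Theorems \ref{C} and \ref{D}.

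\paragraph{Notations.}
\begin{itemize}
\item The sphere carries the round metric seen from $O$, with area $dw$. The hyperbolic area is $dA$, and $|\DD'|$ is the norm of the derivative from the hyperbolic metric to the round one.
\item $|\gamma|=d(o,\gamma o)$, $K(g)=\max|g'|=e^{d(O,gO)}$ and $K_\gamma=K(\rho(\gamma))$. The function $K$ is submultiplicative.
\item Lengths $|J|$ on $\partial\Hyp$ are measured with $\theta_o$, and $J(\xi,r)$ is the arc with center $\xi$ and radius $r$.
\item $c$ and $C$ denote positive constants, and $a\asymp b$ means $cb\le a\le Cb$.
\end{itemize}

\section{Preliminaries}\label{prelim}

\subsection{Geodesic rays and cusps}

\paragraph{Heights.} For each puncture, fix a coordinate $z=x+iy$ on $\Hyp$ in which the corresponding parabolic subgroup is generated by $z\mapsto z+1$. Then $q=e^{2\pi iz}$ is a local coordinate at the puncture. Choose $y_0\ge1$ such that the horoballs $\{y>y_0\}$ project onto disjoint punctured discs. The \emph{height} $H$ is the $\Gamma$-invariant function equal to $y/y_0$ on these horoballs and to $1$ outside their translates. Its logarithm is $1$-Lipschitz.

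Let $P$ be a Borel fundamental domain made of a relatively compact set and of the half-strips $\{0\le x<1,\ y>y_0\}$. Put $P_Y=P\cap\{H\le Y\}$. Then $P\setminus P_Y$ has area at most $C/Y$, and $d(o,z)\le\log H(z)+C$ on $P$. Packing discs around the orbit of $o$ gives
\begin{equation}\label{count}
\#\{\gamma\in\Gamma:\ d(z,\gamma o)\le R\}\le Ce^R\qquad\text{for all }z\in\Hyp,\ R\ge0.
\end{equation}

\paragraph{Moderate excursions.} For $0<\eps<1/2$, let $G_\eps$ be the set of $\xi$ such that $H(c_\xi(t))=O(e^{\eps t})$. Define
$$Y_n=e^{2\eps n},\qquad\Gamma_n=\{\gamma:\ |\gamma|\le(1+2\eps)n,\ \log K_\gamma\le Y_n\},\qquad W_n=\bigcup_{\gamma\in\Gamma_n}\gamma P_{Y_n}.$$
The first assertion below is the easy half of the Jarn\'ik--Besicovitch theorem.

\begin{lemma}\label{moderate}
The complement of $G_\eps$ has Hausdorff dimension at most $1-\eps$. If $\xi\in G_\eps$ and $R>0$, then $B(c_\xi(n),R)\subset W_n$ for all large $n$.
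\end{lemma}

\begin{proof}
By \eqref{count}, the set $B(o,n+1)\cap\{H\ge Y\}$ has area at most $Ce^n/Y$. So a $1$-separated subset of $\partial B(o,n)\cap\{H\ge e^{\eps n}\}$ has at most $Ce^{(1-\eps)n}$ points. Hence the set of $\xi$ with $H(c_\xi(n))\ge e^{\eps n}$ is covered by that many arcs of length $Ce^{-n}$. A point outside $G_\eps$ lies in infinitely many of these sets, which gives the first assertion.

If $z\in P$, $z'\in\gamma P$ and $d(z,z')\le1$, then $\gamma$ belongs to a fixed finite set or is a translation by $k$ in a cusp, with $|k|\le CH(z)$. In both cases $\log K_\gamma\le CH(z)$. Now let $\xi\in G_\eps$ and $z\in\gamma P\cap B(c_\xi(n),R)$. Moving by unit steps along the ray and then to $z$, we get $\log K_\gamma=O(ne^{\eps n})$. Moreover $H(z)=O(e^{\eps n})$, so $|\gamma|\le(1+\eps)n+O(1)$. Thus $z\in W_n$ for large $n$.
\end{proof}

\paragraph{Returns.} Let $\gamma^\pm\in\partial\Hyp$ be the directions of $\gamma^{\pm1}o$ seen from $o$. For fixed $r>0$ we have the standard estimates
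\begin{equation}\label{distortion}
|\gamma'(\xi)|\asymp e^{-|\gamma|}\quad\text{and}\quad\gamma\xi\in J(\gamma^+,Ce^{-|\gamma|})\qquad\text{for }\xi\notin J(\gamma^-,r).
\end{equation}
By Hopf's ergodicity theorem, almost every ray $c_\xi$ is dense in $T^1\Sigma$. Given $x_*\in\partial\Hyp$, such a ray returns arbitrarily close to the vector at $o$ whose backward endpoint is $x_*$. Hence there are $\gamma_n\in\Gamma$ such that $\gamma_no\to\xi$ at bounded distance from $c_\xi$, and $\gamma_n^{-1}o\to x_*$. We call $(\gamma_n)$ a \emph{return sequence} for $\xi$ and $x_*$. It satisfies $\gamma_n^+\in J(\xi,Ce^{-|\gamma_n|})$.

\subsection{The developing map near a puncture}

Assume that the structure is meromorphic, and let $\mathcal S(q)$ be the Schwarzian of $\DD$ at a puncture. Then $\DD$ is a quotient of two independent solutions of $u''+\frac12\mathcal Su=0$. At a regular puncture, the theory of Fuchs and Frobenius gives, on a horoball, one of the forms
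\begin{equation}\label{frobenius}
\DD=M\big(e^{2\pi i\alpha z}g(q)\big),\qquad\DD=M\big(z+g(q)\big),\qquad\DD=M\big(z+q^{-k}g(q)\big).
\end{equation}
Here $M$ is a M\"obius map, $\alpha\ne0$, $k\ge1$, and $g$ is holomorphic at $0$, with $g(0)\neq0$ in the first and third forms. The second form is the parabolic case.

\begin{lemma}\label{models}
For every $x_1\in\R$ there are a half-strip $\Omega=\{|x-x_1|<r,\ y>y_1\}$, a M\"obius map $M$ and a holomorphic function $\phi$ on $\Omega$, with $|\phi(z)-\phi(z')|\ge c|z-z'|$, such that one of the following holds on $\Omega$ as $y\to\infty$:
\begin{itemize}
\item[(P)] $\DD=M\circ\phi$ and $\phi'\to1$;
\item[(R)] $\DD=M\circ e^\phi$ and $\phi'$ has a finite nonzero limit;
\item[(I)] $\DD=M\circ e^\phi$, $\ \phi=ae^{-i\lambda z}(1+O(e^{-\pi y}))$ and $\phi'=-i\lambda\phi\,(1+O(e^{-\pi y}))$.
\end{itemize}
Case (I) occurs exactly at the irregular punctures, and the constants $a\ne0$ and $\lambda>0$ do not depend on $x_1$.
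\end{lemma}

\begin{proof}
The second form in \eqref{frobenius} gives (P). The other two give (R), with $\phi=2\pi i\alpha z+\log g$ and $\phi=-2\pi ikz+\log(g+zq^k)$ respectively.

Suppose that $\mathcal S$ has a pole of order $k\ge3$. Fix a primitive $\Theta$ of $\sqrt{-\mathcal S/2}\,dq$ on a horoball. On vertical half-strips, $2\Theta=aq^{1-k/2}(1+O(|q|^{1/2}))$. By the Liouville--Green theorem \cite[Chapter 6, Theorem 11.1]{Ol}, every direction at $q=0$ lies inside a sector where the equation has two solutions $\mathcal S^{-1/4}e^{\pm\Theta}(1+o(1))$. Their quotient is $e^\phi$ with $\phi=2\Theta+o(1)$. This gives (I) with $\lambda=\pi(k-2)$, the derivative being estimated by Cauchy's formula on a narrower half-strip.

In all cases, for $r$ small and $y_1$ large, $\phi'$ stays in a half-plane at positive distance from $0$. As $\Omega$ is convex, $|\phi(z)-\phi(z')|\ge c|z-z'|$.
\end{proof}

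Finitely many of these half-strips cover $P$ up to a relatively compact set, so $P$ contains finitely many critical points. We fix a nonempty finite set $V\subset\CP$ containing the corresponding critical values, and the points $M(0)$, $M(\infty)$ attached to these half-strips. In case (I), we call $x_1$ a \emph{Stokes abscissa} if $ae^{-i\lambda x_1}\in i\R_{>0}$.

\section{Limits of developed geodesic rays}\label{limits}

\subsection{Reduction to an integral estimate}

The following proposition is proved in Section \ref{integrability}.

\begin{proposition}\label{key}
Let $(\DD,\rho)$ be non-elementary and meromorphic. There is $s<1$, depending only on $\Sigma$ and $\rho$, such that for every $o$ and $0<\eps<1/2$,
$$\int_{W_n}|\DD'|\,dA=O\big(e^{(s+7\eps)n}\big).$$
\end{proposition}

\paragraph{Convergence of the rays.} Fix $\eps$ such that $2\kappa:=1-s-7\eps>0$, and put
$$\ell_n(\xi)=\int_n^{n+1}\big(\mathbf 1_{W_n}|\DD'|\big)(c_\xi(t))\,dt.$$
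In polar coordinates $dA=2\pi\sinh t\,dt\,d\theta_o$. Hence $\int\ell_n\,d\theta_o=O(e^{-2\kappa n})$, and $\sum e^{\kappa n}\ell_n$ is finite almost everywhere. By Lemma \ref{moderate}, for almost every $\xi$ and all large $n$, the number $\ell_n(\xi)$ is the length of $\DD\circ c_\xi|_{[n,n+1]}$. This proves the length estimate of Theorem \ref{B}. In particular the developed ray has a limit $\beta_o(\xi)$ for almost every $\xi$.

\subsection{Distribution of the limits}

\begin{lemma}\label{basepoint}
For all $o,o'\in\Hyp$ we have $\beta_o=\beta_{o'}$ almost everywhere.
\end{lemma}

\begin{proof}
Regard $\CP$ as a sphere in $\R^3$. If $f$ is continuous on $\Hyp\cup\partial\Hyp$, dominated convergence in polar coordinates gives
$$\lim_{T\to\infty}\frac1{\pi T}\int_{B(o,T)}f\,\DD\,e^{-d(o,z)}dA=\int f\beta_o\,d\theta_o.$$
The function $e^{d(o,z)-d(o',z)}$ extends continuously to the boundary, where it equals $d\theta_{o'}/d\theta_o$. Multiply $f$ by this function. Replacing $B(o,T)$ by $B(o',T)$ changes the average by $O(1/T)$. Comparing with the same formula at $o'$, we get $\int f\beta_o\,d\theta_{o'}=\int f\beta_{o'}\,d\theta_{o'}$ for all $f$.
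\end{proof}

Since $\beta_{\gamma o}(\gamma\xi)=\rho(\gamma)\beta_o(\xi)$, the map $\beta_o$ is equivariant. The next lemma, which is classical, identifies it with the boundary map and completes the proof of Theorem \ref{B}.

\begin{lemma}\label{furstenberg}
Let $\beta:\partial\Hyp\to\CP$ be measurable and equivariant. Then $m_o=\beta_*\theta_o$ has no atom and has support $\Lambda_\rho$. Any two such maps agree almost everywhere.
\end{lemma}

\begin{proof}
The set $\{(\xi,\xi'):\beta(\xi)=\beta(\xi')\}$ is invariant, hence null or conull by Hopf's theorem. If it were conull, $\rho(\Gamma)$ would fix a point. So $m_o$ has no atom.

For almost every $\xi$, and any return sequence $(\gamma_n)$, Fatou's theorem gives $\rho(\gamma_n)_*m_o=m_{\gamma_no}\to\delta_{\beta(\xi)}$. Since $m_o$ has no atom, $\rho(\gamma_n)$ has no bounded subsequence, and $\beta(\xi)$ is the only possible limit of $\rho(\gamma_n)O$. Thus $\beta(\xi)=\lim\rho(\gamma_n)O\in\Lambda_\rho$, which also proves uniqueness. The measures $m_z$ are mutually equivalent, so their common support is invariant. By minimality it is $\Lambda_\rho$.
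\end{proof}

\paragraph{Proof of Theorem \ref{A}.} Discard the countably many rays which meet a critical point or end at a parabolic fixed point. Along any other developed ray, the continuation of $h$ takes the values $\pr(c_\xi(t))$, which have no limit in $\overline\Sigma$. So if the developed ray converges, it leads $h$ to a singularity, even when $h$ is regarded as a map to the compact curve $S$. Theorem \ref{B} and Lemma \ref{furstenberg} give the rest. \hfill$\square$

\subsection{Transcendental sections}

For an open disc $B\subset\CP$ and $T>0$, consider the open set
$$U(B,T)=\{\xi:\ \DD(c_\xi(t))\in B\text{ for some }t>T\}.$$
The set $E^*$ is the intersection of countably many of these.

\begin{proposition}\label{transc}
Suppose that $\Sigma$ has a puncture. For every $\rho$ and $o$ there is a branched projective structure with holonomy $\rho$ such that $\theta_o(E^*)=1$.
\end{proposition}

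\begin{proof}
The group $\Gamma$ is free, so $\rho$ lifts to $SL_2(\C)$. Holomorphic vector bundles on $\Sigma$ are trivial \cite[\S30]{Fo}. Hence there is a holomorphic map $A:\Hyp\to PSL_2(\C)$ with $A(\gamma z)=\rho(\gamma)A(z)$. Each $f\in\mathcal O(\Sigma)$ defines an equivariant map $\DD_f(z)=A(z)\big(f(\pr z)\big)$. For given $B$, $T$ and $\eps$, the condition $\theta_o(U(B,T))>1-\eps$ is open in $f$. By Baire's theorem it suffices to show that it is dense.

Take $f_0\in\mathcal O(\Sigma)$ and $Z=\pr(P_Y)$, with $Y$ so large that $Z\supset\pr(B(o,T+1))$. Almost every ray crosses transversally a horocycle of height greater than $Y$. So there are finitely many short closed arcs of such horocycles which are crossed transversally by a set of rays of measure greater than $1-\eps$. After a small perturbation these arcs have distinct heights. Their projections are then disjoint embedded arcs, and the complement of their union with $Z$ has no relatively compact component.

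Choose $w\in B$ such that $A(z)^{-1}w$ is finite on the arcs. Runge's theorem \cite[\S25]{Fo} gives $f$ close to $f_0$ on $Z$ and close to $A(z)^{-1}w$ on each arc. Then $\DD_f$ maps the arcs into $B$.
\end{proof}

\section{Proof of the integral estimate}\label{integrability}

\subsection{The spectral gap}

\begin{proposition}\label{gap}
If $\rho$ is non-elementary, there is $s<1$ such that the function $\Phi(w)=\sum_{\gamma\in\Gamma}e^{-s|\gamma|}|\rho(\gamma)'(w)|$ belongs to $L^2(\CP)$.
\end{proposition}

\begin{proof}
The formula $\pi(\gamma)f=|\rho(\gamma^{-1})'|\cdot f\circ\rho(\gamma^{-1})$ defines a unitary representation on $L^2(\CP)$. If $f_n$ were almost invariant unit vectors, any weak limit of $|f_n|^2dw$ would be an invariant probability measure (this is Furstenberg's argument \cite{Fu}). So, for a finite generating set $\Gamma_0$,
\begin{equation}\label{noinv}
\|f\|\le C\max_{\gamma\in\Gamma_0}\|\pi(\gamma)f-f\|.
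\end{equation}

\emph{Step 1.} Let $F:\Hyp\to L^2(\CP)$ be locally Lipschitz, compactly supported modulo $\Gamma$, and such that $F(\gamma z)=\pi(\gamma)F(z)$. We claim that
\begin{equation}\label{poincare}
\mu_0\int_P\|F\|^2dA\le\mathcal E:=\int_P\|\nabla F\|^2dA
\end{equation}
for some $\mu_0>0$ independent of $F$. Take a disc $B$ containing $P_2$ and its images under $\Gamma_0$, and let $f$ be the mean of $F$ on $B$. The Poincar\'e inequality gives $\int_B\|F-f\|^2\le C\mathcal E$. For $\gamma\in\Gamma_0$ we have
$$\|\pi(\gamma)f-f\|\le\|f-F(z)\|+\|F(\gamma z)-f\|.$$
Squaring, integrating over $z\in P_2$ and using \eqref{noinv}, we get $\|f\|^2\le C\mathcal E$. Hence $\int_{P_2}\|F\|^2\le C\mathcal E$. In a cusp, let $\chi(y)$ be a cutoff function equal to $0$ at $y_0$ and to $1$ for $y\ge2y_0$. Hardy's inequality reads
$$\int_{y_0}^\infty\|\chi F\|^2\,\frac{dy}{y^2}\le4\int_{y_0}^\infty\|\partial_y(\chi F)\|^2dy.$$
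After integration in $x$, the right side is at most $C\mathcal E+C\int_{P_2}\|F\|^2$. This proves \eqref{poincare}.

\emph{Step 2.} Choose $s\in(1/2,1)$ with $\mu:=s(1-s)<\mu_0$. The functions $u_a(z)=(\cosh d(o,z))^{-a}$ satisfy $-\Delta u_a=a(1-a)u_a+a(a+1)u_{a+2}$. Therefore
$$(-\Delta-\mu)u_s\le2u_{s+2}\qquad\text{and}\qquad(-\Delta-\mu)u_{1/2}\ge0.$$
For $0<\tau<1$, the function $v=\max(u_s-\tau u_{1/2},0)$ is supported on a disc. Green's formula on this disc gives, for every locally Lipschitz function $f\ge0$,
\begin{equation}\label{green}
\int_\Hyp(\nabla v\cdot\nabla f-\mu vf)\,dA\le2\int_\Hyp u_{s+2}f\,dA,
\end{equation}
because the boundary term is nonpositive. Put
$$F(z)=\sum_\gamma v(\gamma^{-1}z)\,\pi(\gamma)1,\qquad X(z)=\sum_\gamma u_{s+2}(\gamma^{-1}z)\,\pi(\gamma)1.$$
Step 1 applies to $F$, and $\|X(z)\|$ is bounded by \eqref{count}. Take $f(z)=\langle F(z),1\rangle\ge0$ in \eqref{green}. Since $f(\gamma^{-1}z)=\langle F(z),\pi(\gamma)1\rangle$, cutting $\Hyp$ into translates of $P$ turns \eqref{green} into
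$$\int_P\big(\|\nabla F\|^2-\mu\|F\|^2\big)dA\le2\int_P\langle X,F\rangle\,dA.$$
By \eqref{poincare} and the Cauchy--Schwarz inequality, $\int_P\|F\|^2$ is bounded independently of $\tau$. Let $\tau\to0$. By monotone convergence, $\sum_\gamma u_s(\gamma^{-1}z)\pi(\gamma)1$ belongs to $L^2(\CP)$ for some $z$. This function dominates a positive multiple of $\Phi$.
\end{proof}

\subsection{Preimages of a point}

At an irregular puncture a point has exponentially many preimages below height $Y$. The derivative at these preimages is large enough to compensate for their number.

\begin{lemma}\label{preimages}
For $Y\ge1$ and $w\notin V$,
$$\sum_{z\in P_Y,\ \DD(z)=w}\frac1{|\DD'(z)|}\le\frac{CY^2}{\dist(w,V)}.$$
If all the punctures are regular, every point has at most $CY$ preimages in $P_Y$.
\end{lemma}

\begin{proof}
On a relatively compact part of $P$, the number of preimages is bounded. Moreover $|\DD'(z)|\ge c\dist(\DD(z),V)$ there, by the local form of $\DD$ at its critical points. It remains to consider one half-strip of Lemma \ref{models}, with $y\le y_0Y$.

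In case (P) there is at most one preimage, and $|\DD'|^{-1}\le C(1+|\phi|^2)\le CY^2$.

In the other two cases $|\DD'(z)|\ge c|\phi'(z)|\dist(w,V)$ at a preimage $z$. The values of $\phi$ at the preimages are distinct and lie in one coset of $2\pi i\Z$. In case (R) we have $|\phi|\le CY$ and $|\phi'|\ge c$, so there are at most $CY$ preimages and $\sum|\phi'|^{-1}\le CY$. In case (I), both $|\phi|$ and $|\phi'|$ are comparable to $e^{\lambda j}$ when $j\le y<j+1$. This range of $y$ contains at most $Ce^{\lambda j}$ preimages, so it contributes at most $C$ to $\sum|\phi'|^{-1}$. Again the sum is at most $CY$.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

Let $\Psi_n=\sum_{\gamma\in\Gamma_n}|\rho(\gamma)'|$. By equivariance $|\DD'(\gamma z)|=|\rho(\gamma)'(\DD(z))|\,|\DD'(z)|$, and the Jacobian of $\DD$ is $|\DD'|^2$. Changing variables and using Lemma \ref{preimages}, we obtain
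$$\int_{W_n}|\DD'|\,dA=\int_{P_{Y_n}}(\Psi_n\circ\DD)\,|\DD'|\,dA\le CY_n^2\int_{\CP}\frac{\Psi_n(w)}{\dist(w,V)}\,dw.$$
Proposition \ref{gap}, \eqref{count} and the definition of $\Gamma_n$ give
$$\|\Psi_n\|_{L^2}\le e^{s(1+2\eps)n}\|\Phi\|_{L^2},\qquad\|\Psi_n\|_{L^\infty}\le Ce^{2n+Y_n}.$$
Put $r=e^{-2n-Y_n}$. The region $\dist(w,V)<r$ contributes at most $Cr\|\Psi_n\|_{L^\infty}\le C$ to the last integral. By the Cauchy--Schwarz inequality, its complement contributes at most
$$C\|\Psi_n\|_{L^2}\sqrt{\log(1/r)}\le Ce^{(s+3\eps)n}.$$
Since $Y_n^2=e^{4\eps n}$, the proposition follows. \hfill$\square$

\section{The exceptional directions}\label{exceptional}

\subsection{Upper bounds}

\begin{lemma}\label{sobolev}
Let $1<p<2$, and let $W\subset\Hyp$ be a Borel set such that
$$\int_W|\DD'|^pe^{-(2-p)d(o,z)}dA<\infty.$$
Let $X$ be the set of $\xi$ such that, for every $R$, the disc $B(c_\xi(t),R)$ lies in $W$ for all large $t$. Then $\dim_H(E\cap X)\le2-p$.
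\end{lemma}

\begin{proof}
Regard $\DD$ as a map to $\R^3$, and give $c_\xi(t)$ the coordinates $(\xi,e^{-t})\in\R/\Z\times(0,1/2]$. The flat metric is comparable to $e^{-t}$ times the hyperbolic one, so $\int_W|\nabla\DD|^p<\infty$ in these coordinates. The Whitney squares $[k2^{-n},(k+1)2^{-n}]\times[2^{-n},2^{1-n}]$ have bounded hyperbolic diameter.

Fix $a>2-p$, and consider the closed dyadic subsquares $Q$ of those Whitney squares which lie in $W$. Call $Q$ \emph{bad} if $\int_Q|\nabla\DD|^p>\ell(Q)^a$, where $\ell(Q)$ is its side. The maximal bad squares have disjoint interiors, so the sum of their $\ell(Q)^a$ is finite. Hence the set of rays which meet infinitely many of them has zero $a$-dimensional measure.

Let $\xi\in X$ lie outside this set. From some time on, its ray meets only Whitney squares contained in $W$, and no bad square. If $Q$ is not bad and $Q'$ is one of its four children, the Poincar\'e inequality bounds the difference between the means of $\DD$ on $Q$ and on $Q'$ by
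$$C\ell(Q)^{1-2/p}\Big(\int_Q|\nabla\DD|^p\Big)^{1/p}\le C\ell(Q)^b,\qquad b=\frac{a+p-2}p>0.$$
Sum this along the nested squares containing a point of the ray. We find that $\DD$ oscillates by $O(2^{-bn})$ on the part of the ray inside the Whitney square of side $2^{-n}$. So $\xi\notin E$.
\end{proof}

\paragraph{Regular punctures.} We prove item 1 of Theorem \ref{C}. Fix $\eps$ with $s+7\eps<1$. By \eqref{count} and the second part of Lemma \ref{preimages},
$$\int_{W_n}|\DD'|^2dA\le CY_n\,\#\Gamma_n\le Ce^{(1+4\eps)n}.$$
H\"older's inequality and Proposition \ref{key} give $\int_{W_n}|\DD'|^pdA\le Ce^{b(p)n}$ for $1<p<2$, where
$$b(p)=(2-p)(s+7\eps)+(p-1)(1+4\eps).$$
For $p$ close to $1$ we have $b(p)<2-p$. Lemma \ref{sobolev} then applies to $W=\bigcup_n\{z\in W_n:n\le d(o,z)<n+1\}$, and $X\supset G_\eps$ by Lemma \ref{moderate}. Therefore $\dim_HE\le\max(2-p,1-\eps)<1$. \hfill$\square$

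\paragraph{Unbranched parabolic structures.} We prove that $\dim_HE\le\delta_\rho$ in this case. Let $\delta_\rho<\sigma<1$ and $p=2-\sigma$. The plane is covered by translates $\gamma Z$, where $Z$ is either a fixed compact set or one of finitely many horoballs on which $\DD=M(z+g(q))$ is injective. For a horoball we use one $\gamma$ per translate, chosen so that $o'=\gamma^{-1}o$ has real part in $[0,1)$. We claim that
\begin{equation}\label{compare}
e^{-d(o,\gamma z)}\le Ce^{-|\gamma|}|\DD'(z)|\qquad\text{for }z\in Z.
\end{equation}
On the compact set this holds because $\DD$ has no critical point. On a horoball, the imaginary part $y'$ of $o'$ is bounded above. So $e^{-|\gamma|}\asymp y'$ and $e^{-d(o',z)}\asymp y'y/|z|^2$, while $|\DD'(z)|\asymp y/|z|^2$. This proves \eqref{compare}.

As $\DD$ has bounded multiplicity on $Z$ and $p+\sigma=2$, we deduce
$$\int_{\gamma Z}|\DD'|^pe^{-\sigma d(o,z)}dA\le Ce^{-\sigma|\gamma|}\int_{\CP}|\rho(\gamma)'|^pdw\le Ce^{-\sigma|\gamma|}K_\gamma^{-\sigma}.$$
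The last inequality holds because $p>1$ and, up to rotations, $|g'(w)|=K(1+|w|^2)/(1+K^2|w|^2)$ for a M\"obius map $g$ with $K=K(g)$. The sum over $\gamma$ converges, and Lemma \ref{sobolev} with $W=\Hyp$ gives $\dim_HE\le\sigma$. \hfill$\square$

\subsection{A criterion for lower bounds}

Let $0<\sigma<1$. The content $\cont(A)$ is the infimum of $\sum|J_i|^\sigma$ over the countable covers of $A$ by arcs. We use the following theorem of Falconer \cite{Fa}. \emph{If each of countably many open sets $U_k$ satisfies $\cont(U_k\cap I)\ge c_k|I|^\sigma$ for all arcs $I$, with $c_k>0$, then $\dim_H\bigcap U_k\ge\sigma$.}

\begin{lemma}\label{transfer}
Let $\nu$ be a measure on $\partial\Hyp$ with $\nu(J)\le|J|^\sigma$ for every arc $J$. Let $A$ be a set such that, for $\nu$-almost every $\xi$,
$$\limsup_{r\to0}\frac{\cont(A\cap J(\xi,r))}{\nu(J(\xi,2r))}=\infty.$$
Then $\cont(A)\ge\nu(\partial\Hyp)/3$.
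\end{lemma}

\begin{proof}
Cover $A$ by arcs $J_i$ with centers $\xi_i$ and $\sum|J_i|^\sigma<\infty$, and put $\nu'=\sum|J_i|^\sigma\delta_{\xi_i}$. Suppose that $\xi$ lies in none of the tripled arcs $3J_i$. Then every $J_i$ meeting $J(\xi,r)$ has length at most $r$, so $\cont(A\cap J(\xi,r))\le\nu'(J(\xi,2r))$. By the differentiation theorem for measures, $\nu'(J(\xi,2r))/\nu(J(\xi,2r))$ has a finite limit for $\nu$-almost every $\xi$. Hence the arcs $3J_i$ cover $\nu$-almost every point, and $\nu(\partial\Hyp)\le3\sum|J_i|^\sigma$.
\end{proof}

\begin{coro}\label{criterion}
Suppose that for each $U=U(B,T)$ and almost every $\xi$ we have $\limsup_{r\to0}r^{-1}\cont(U\cap J(\xi,r))=\infty$. Then $\dim_HE^*\ge\sigma$.
\end{coro}

\begin{proof}
For an arc $I$, apply Lemma \ref{transfer} to $A=U\cap I$ and $\nu=|I|^{\sigma-1}\theta_o|_I$. It gives $\cont(U\cap I)\ge|I|^\sigma/3$, and Falconer's theorem concludes.
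\end{proof}

\subsection{Irregular punctures}

We prove that $\dim_HE^*=1$ if there is an irregular puncture. Fix $\sigma<1$, a set $U=U(B,T)$, and $\eps$ with $\sigma(1+9\eps)<1$. We work in the coordinate of this puncture, on the half-strip of Lemma \ref{models} around a Stokes abscissa $x_1$.

Almost every $\xi$ belongs to $G_\eps$ and has a return sequence for $x_*=x_1-1$. Let $\gamma$ be a late term of this sequence, and put
$$t=|\gamma|,\qquad g=\rho(\gamma)M,\qquad K=K(g),\qquad Y=e^{3\eps t},\qquad R=e^{\lambda Y}.$$
By Lemma \ref{moderate}, $\log K=O(e^{2\eps t})$. So $K=R^{o(1)}$ as $t\to\infty$.

\paragraph{A curve whose image meets $B$ many times.} The set $g^{-1}(B)$ contains a disc of radius $c/K$ at distance at least $c/K$ from $0$ and $\infty$. Hence there is $b\in\R$, with $|b|\le\log K+C$, such that $g(e^{b+i\tau})\in B$ for all $\tau$ in a $2\pi$-periodic family of intervals of length $c/K$. Let $N$ be the part of this family inside $[R,2R]$. Normalized Lebesgue measure on $N$ gives an interval of length $\ell$ a mass at most $C\ell/R$ if $\ell\ge1$, and at most $C(\ell K)^\sigma/R$ if $\ell\le1$. Since $K^\sigma\le R^{1-\sigma}$, this mass is at most $C(\ell/R)^\sigma$. Thus
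\begin{equation}\label{contentN}
\cont(N)\ge cR^\sigma.
\end{equation}
By (I) and Rouch\'e's theorem, $z(\tau)=\phi^{-1}(b+i\tau)$ is defined for $\tau\in[R,2R]$, and
\begin{equation}\label{curve}
z(\tau)=x_1+o(1)+i(Y+O(1)),\qquad\frac{dz}{d\tau}=\frac i{\lambda\tau}\big(1+O(e^{-cY})\big).
\end{equation}
For $\tau\in N$ we have $\DD(\gamma z(\tau))=g(e^{b+i\tau})\in B$.

\paragraph{Projection to the boundary.} Write $\gamma^{-1}o=x'+iy'$; this point tends to $x_1-1$. The ray from it through $z(\tau)=x+iy$ ends at
$$\chi(\tau)=x'+m+\sqrt{m^2+y'^2},\qquad\text{where }m=\frac{(x-x')^2+y^2-y'^2}{2(x-x')}.$$
We have $x-x'\to1$, $m\asymp Y^2$, $\partial_ym\asymp Y$ and $\partial_xm=O(Y^2)$. By \eqref{curve}, $\chi\asymp Y^2$ and $d\chi/d\tau\asymp Y/R$.

The visual metric on $\R$ is comparable to $d\chi/(1+\chi^2)$. By \eqref{distortion}, the map $\tau\mapsto\gamma\chi(\tau)$ therefore has derivative comparable to $e^{-t}Y^{-3}/R$, and takes its values in $J(\xi,Ce^{-t})$. It sends $N$ into $U$, because $d(o,\gamma z(\tau))>T$ for large $t$. Now \eqref{contentN} gives
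$$\cont\big(U\cap J(\xi,Ce^{-t})\big)\ge c\,(e^{-t}Y^{-3})^\sigma=c\,e^{-\sigma(1+9\eps)t}.$$
Corollary \ref{criterion} yields $\dim_HE^*\ge\sigma$. This proves item 2 of Theorem \ref{C}. \hfill$\square$

\subsection{Surjective developing maps}

It remains to show that $\dim_HE^*\ge\delta_\rho$ when $\DD$ is onto. Fix $0<\sigma<\delta_\rho$.

\begin{lemma}\label{ifs}
There are a closed arc $I_0\ne\partial\Hyp$, a finite set $\A\subset\Gamma$ and a positive probability vector $(p_\eta)_{\eta\in\A}$ such that the arcs $\eta I_0$ are disjoint and contained in $I_0$, $|\eta'|\le1/2$ on $I_0$, and
$$p_\eta\le\tfrac12\Big(K_\eta^{-1}\min_{I_0}|\eta'|\Big)^\sigma.$$
\end{lemma}

\begin{proof}
Give $\eta\in\Gamma$ the weight $(e^{|\eta|}K_\eta)^{-\sigma}$. Since $\sigma<\delta_\rho$, the total weight of the shell $\{n\le|\eta|<n+1\}$ is unbounded in $n$. We modify a shell with $n$ large in three steps, each of which loses a factor independent of $n$.

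As $\Gamma$ fixes no boundary point, compactness gives $r>0$ and a finite set $\Gamma_0\subset\Gamma$ with this property: for all $\xi,\xi'$, some $f\in\Gamma_0$ sends $\xi$ to distance more than $10r$ from $\xi'$. First, replacing each $\eta$ by a suitable $f\eta$, we arrange that $\eta^+$ and $\eta^-$ are more than $9r$ apart.

Second, we keep only those $\eta$ for which $\eta^+$ lies in a well-chosen arc of length $r$. Let $I_0$ be the concentric arc of length $3r$. By \eqref{distortion}, $\eta I_0\subset I_0$ and $|\eta'|\asymp e^{-|\eta|}$ on $I_0$.

Third, if $\eta_1I_0$ meets $\eta_2I_0$, then $d(\eta_1o,\eta_2o)$ is bounded. So each arc meets a bounded number of the others, and we can extract a subfamily $\A$ with disjoint arcs which carries a fixed proportion of the weight. We take $p_\eta$ proportional to the weight. The required inequality holds once the total weight is large enough.
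\end{proof}

\paragraph{The Cantor measure.} For a word $\omega$ of length $k$ in $\A$, let $p_\omega$ be the product of the corresponding $p_\eta$. Then
\begin{equation}\label{pomega}
p_\omega\le C2^{-k}\big(|\omega I_0|/K_\omega\big)^\sigma.
\end{equation}
Let $\nu$ be the probability measure on the attractor such that $\nu(\omega I_0)=p_\omega$. The maps $\omega$ have uniformly bounded distortion on $I_0$, so the gaps between the children of $\omega I_0$ have length comparable to $|\omega I_0|$. Two consequences follow. First, $\nu(J)\le C|J|^\sigma$ for all arcs $J$. Second, for each $C_1$, the $C_1|\omega I_0|$-neighbourhood of $\omega I_0$ has measure $O(p_\omega)$.

\paragraph{Targets near the Cantor set.} Fix $U=U(B,T)$ and $\gamma\in\Gamma$. The constants in this paragraph may depend on $B$ and $\gamma$. Since $\DD$ is open and onto, there is a compact set $Z$ with $\DD(Z)=\CP$. For each word $\omega$, choose $z\in Z$ such that $\DD(\gamma\omega z)$ is the center of $B$. The map $\rho(\gamma\omega)\circ\DD$ is $CK_\omega$-Lipschitz on a fixed neighbourhood of $Z$. So $\DD$ sends the disc $B(\gamma\omega z,c/K_\omega)$ into $B$.

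By bounded distortion, $\gamma\omega$ sends three fixed points of $I_0$ to points whose mutual distances are comparable to $|\omega I_0|$. The set $Z$ is at bounded distance from the center of the ideal triangle spanned by the three fixed points. Hence $d(o,\gamma\omega z)=-\log|\omega I_0|+O(1)$, and the direction of $\gamma\omega z$ is within $C|\omega I_0|$ of $\gamma\omega I_0$. For long words, the rays which meet our disc thus form an arc of $U$, of length at least $c|\omega I_0|/K_\omega$, within $C|\omega I_0|$ of $\gamma\omega I_0$. With \eqref{pomega} this shows that, for every $\xi'$ in the support of $\gamma_*\nu$,
\begin{equation}\label{blowup}
\limsup_{r\to0}\frac{\cont(U\cap J(\xi',r))}{\gamma_*\nu(J(\xi',2r))}=\infty.
\end{equation}

\paragraph{End of the proof of Theorem \ref{C}.} Choose $x_*\notin I_0$. Almost every $\xi$ has a return sequence $(\gamma_n)$ for $x_*$; put $t_n=|\gamma_n|$. By \eqref{distortion}, for large $n$ the measure $ce^{-\sigma t_n}(\gamma_n)_*\nu$ gives mass at most $|J|^\sigma$ to each arc $J$, and it is supported in the interior of $J(\xi,Ce^{-t_n})$. Here $c$ and $C$ do not depend on $n$. Lemma \ref{transfer} and \eqref{blowup} give
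$$\cont\big(U\cap J(\xi,Ce^{-t_n})\big)\ge ce^{-\sigma t_n}/3.$$
As $\sigma<1$, Corollary \ref{criterion} applies, and $\dim_HE^*\ge\sigma$. \hfill$\square$

\section{The singular set}\label{singular}

\subsection{Points of the limit set}\label{limitset}

Let $G$ be a finitely generated torsion-free Kleinian group. In a Cayley graph of $G$, give length $(1+n)^{-2}$ to the edges at distance $n$ from the identity. The metric completion is the \emph{Floyd completion}. A \emph{Cannon--Thurston map} is a continuous extension of $g\mapsto gO$ to this completion, with values in $\Hyp^3\cup\CP$. For a group with torsion, we ask that some torsion-free subgroup of finite index have one. The results of \cite{DM,Mj} are stated for the relatively hyperbolic compactification, which is a quotient of the Floyd completion by \cite{Fl}.

\begin{lemma}\label{chain}
Under the hypothesis of item 1 of Theorem \ref{D}, for every $\zeta\in\Lambda_\rho$ there is a sequence $(\gamma_n)$ in $\Gamma$ such that $\rho(\gamma_n)O\to\zeta$ and the increments $\gamma_n^{-1}\gamma_{n+1}$ lie in a finite set.
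\end{lemma}

\begin{proof}
Suppose that $\rho(\Gamma)$ is not discrete. The Lie algebra of its closure is nonzero and is normalized by a non-elementary group. So it is neither solvable nor compact, and it is $\mathfrak{sl}_2(\C)$ or a conjugate of $\mathfrak{sl}_2(\R)$. The convex hull $N$ of $\Lambda_\rho$ is then $\Hyp^3$ or a plane, and the orbits in $N$ are dense. We may assume that $O\in N$. Choose a finite set $\Gamma_0\subset\Gamma$ such that every point of $N\cap\overline{B(O,2)}$ is within distance $1$ of $\rho(\Gamma_0)O$. Let $O_n$ be the point at distance $n$ from $O$ on the ray to $\zeta$. Starting from $\gamma_0=1$, we can choose inductively $\gamma_{n+1}\in\gamma_n\Gamma_0$ with $d(\rho(\gamma_{n+1})O,O_{n+1})\le1$.

Suppose now that $\rho(\Gamma)$ is discrete, and let $G$ be a subgroup of finite index with a Cannon--Thurston map. Take $g_k\in G$ with $g_kO\to\zeta$. Along a subsequence, the geodesic segments $[1,g_k]$ of the Cayley graph converge to a ray. This ray and the sequence $(g_k)$ have the same limit in the Floyd completion. So the image of the ray in $\Hyp^3$ tends to $\zeta$. It remains to lift the generators of $G$ to $\Gamma$.
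\end{proof}

\paragraph{Proof of item 1 of Theorem \ref{D}.} Take $(\gamma_n)$ as in the lemma. There are discs $B_n\subset\CP$, with radii $r_n\to0$, such that $\rho(\gamma_n)$ sends the complement of $B_n$ into the $r_n$-neighbourhood of $\zeta$. Let $\Delta\subset\Hyp$ be a closed Euclidean rectangle whose interior contains $o$ and its images under all the increments. Let $Z_n$ be the set of points of $\Delta$ which are critical or are mapped into $\overline{B_n}$. If the discs $B_n$ tend to a point $w$ along a subsequence, the sets $Z_n$ accumulate only on critical points and on the finite set $\Delta\cap\DD^{-1}(w)$. Hence both coordinate projections of $Z_n$ have measure tending to $0$.

Let $\Delta_n$ be the union of the horizontal and vertical segments which cross $\Delta$ and miss $Z_n$. For large $n$ this set is path-connected, and the area of $\Delta\setminus\Delta_n$ tends to $0$. So $\gamma_n\Delta_n$ meets $\gamma_{n+1}\Delta_{n+1}$ for large $n$. We can therefore find a path from $o$ which avoids the critical points and eventually runs through the successive sets $\gamma_n\Delta_n$. We make it traverse a full horizontal segment in each of them.

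The image of this path under $\DD$ tends to $\zeta$, and $h$ can be continued along that image. The values of the continuation are the projections of the points of the path, and they have no limit in $\overline\Sigma$. So $\zeta$ is a singularity. \hfill$\square$

\subsection{Points outside the limit set}

We prove item 2 of Theorem \ref{D} by showing that a singularity $\zeta\notin\Lambda_\rho$ belongs to $\rho(\Gamma)V$. The continuation of $h$ lifts to a path $c:[0,1)\to\Hyp$ with $\DD\circ c\to\zeta$. If $c$ converges in $\Hyp$, its limit is a critical point, and $\zeta\in\rho(\Gamma)V$. Assume that it does not converge. The group $\rho(\Gamma)$ is equicontinuous at $\zeta$, so
\begin{equation}\label{equi}
\sup_{\gamma\in\Gamma}\ \diam\DD\big(\gamma\,c([t,1))\big)\longrightarrow0\qquad\text{as }t\to1.
\end{equation}
The fibers of $\DD$ are discrete. So a path which starts in a fixed compact set and has diameter at least $r>0$ has an image of diameter bounded below. If $\pr\circ c$ returned to a compact set at times tending to $1$, then \eqref{equi} would force $c$ to converge. Hence $H\circ c\to\infty$. After applying an element of $\Gamma$, we may assume that $c$ ends in one of our horoballs, with $y\to\infty$.

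\paragraph{Regular punctures.} We use the forms \eqref{frobenius}. Suppose that $\zeta'=M^{-1}\zeta$ is neither $0$ nor $\infty$. With the first form, $2\pi i\alpha z+\log g(q)$ would converge along $c$, and with the second form $z+g(q)$ would converge. Both are impossible. With the third form, $q^{-k}g(q)=\zeta'-z+o(1)$ along $c$. The right side eventually lies in the lower half-plane, while the left side has argument $-2\pi kx+O(1)$. So $x$ is bounded. Comparing moduli gives $e^{2\pi ky}=O(y)$, which is also impossible. Thus $\zeta\in V$.

\paragraph{Irregular punctures.} In the half-strip around a Stokes abscissa $x_1$, the function $e^\phi$ tends to $0$ along a vertical line on one side of $x_1$, and to $\infty$ along one on the other side. By \eqref{equi}, at late times $c$ cannot cross any integer translate of the band between these two lines. So $x$ is bounded along $c$.

After an integer translation, one of the half-strips used to define $V$ then contains arbitrarily late pieces of $c$ of a fixed Euclidean diameter. If $\zeta\notin\rho(\Gamma)V$, the values of $e^\phi$ on these pieces tend to a point of $\C^*$. The diameters of their images under $\phi$ then tend to $0$. This contradicts the inequality $|\phi(z)-\phi(z')|\ge c|z-z'|$ of Lemma \ref{models}, and completes the proof of Theorem \ref{D}. \hfill$\square$

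\end{document}
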